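\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\la{\lambda}
\def\vp{\varphi}
\def\vt{\vartheta}
\def\ga{\gamma}
\def\om{\omega}
\def\cV{\mathcal V}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Large-time behavior of solutions of parabolic equations on the real line: degenerate nonlinearities and one-sided oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bounded solutions of $u_t=u_{xx}+f(u)$ on $\R$ whose initial data have limits at $\pm\infty$, where $f$ is an arbitrary locally Lipschitz function. Such a solution is called quasiconvergent if all its locally uniform limit profiles as $t\to\infty$ are steady states. We show that quasiconvergence can fail only if both limits equal a repelling zero $\theta$ of $f$, the solution eventually lies between the zeros of $f$ adjacent to $\theta$, and $u(\cdot,t)-\theta$ changes sign infinitely often for every $t$. If the adjacent zeros are nondegenerate, the sign changes must accumulate at both $+\infty$ and $-\infty$ for every $t>0$. An example with $f\in C^\infty$ shows that this last statement is false without the nondegeneracy. These results remove the nondegeneracy hypothesis from the quasiconvergence theorems of Pauthier and Pol\'a\v cik and answer the two questions raised in the last paper of their series. We also prove, for $f\in C^{1,\alpha}$, that all bounded solutions with compactly supported initial data are quasiconvergent.
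\end{abstract}

{\emph{Key words}: Parabolic equations on $\R$, quasiconvergence, spatial trajectories, zero number, winding number}

{\footnotesize\tableofcontents}

\section{Introduction and main results}

We are concerned with bounded solutions of the problem
\begin{align}
u_t=u_{xx}+f(u),&\qquad x\in\R,\ t>0,\label{eq}\\
u(x,0)=u_0(x),&\qquad x\in\R.\label{ic}
\end{align}
Throughout, $f$ is locally Lipschitz and $u_0$ is bounded and continuous. Usually $u_0$ belongs to
\[
\cV:=\{v\in C(\R):\text{ the limits } v(\pm\infty)\in\R\text{ exist}\}.
\]
Let $\om(u)$ be the set of accumulation points of $u(\cdot,t)$ in $L^\infty_{loc}(\R)$ as $t\to\infty$. This set always contains a steady state \cite{GS}. The solution is \emph{quasiconvergent} if $\om(u)$ contains nothing but steady states.

If $f(0)=0$, nonnegative bounded solutions converge when $u_0$ has compact support \cite{DM}, and they are quasiconvergent when $u_0(\pm\infty)=0$ \cite{MP}. Gradient systems with stable limits at infinity are treated in \cite{R}. General data in $\cV$ were examined by Pauthier and Pol\'a\v cik in three papers. In \cite{PP1} they proved quasiconvergence when $u_0(-\infty)\ne u_0(\infty)$. For equal limits, $u_0(\pm\infty)=\theta$, they worked under the hypothesis
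\begin{description}
\item[(ND)] $f$ is $C^1$ near each of its zeros, and all these zeros are simple.
\end{description}
They obtained quasiconvergence in \cite{PP2} unless $f(\theta)=0<f'(\theta)$. The main theorem of \cite{PP3} covers this remaining case for solutions satisfying
\begin{description}
\item[(NC)] the set of critical points of $u(\cdot,t)$ is finite for some $t>0$.
\end{description}
Some restriction on the solution is needed. If $\theta$ is the middle zero of a nondegenerate bistable nonlinearity, there are bounded solutions with $u_0(\pm\infty)=\theta$ which are not quasiconvergent \cite{P1,P2}.

Three questions were left open. Can (ND) be dropped, as expected in \cite[Section 1.2]{PP2}? Can (NC) be replaced by the finiteness of the number of zeros of $u(\cdot,t)-\theta$? Is it enough that $u(\cdot,t)$ have no critical points on one half-line? The last two are posed in \cite[Remark 1.3(ii)]{PP3}. We answer all three.

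Call a zero $\theta$ of $f$ \emph{repelling} if $(s-\theta)f(s)>0$ for all $s\ne\theta$ near $\theta$. We then denote by $\ga_-<\theta<\ga_+$ the zeros of $f$ adjacent to $\theta$, setting $\ga_\pm=\pm\infty$ if there is no zero on the corresponding side.

\begin{theorem}\label{th:main}
Let $f$ be locally Lipschitz and $u_0\in\cV$. If the solution $u$ of \eqref{eq}, \eqref{ic} is bounded and not quasiconvergent, then all of the following hold:
\begin{itemize}
\item[(i)] $u_0(-\infty)=u_0(\infty)=\theta$, where $\theta$ is a repelling zero of $f$;
\item[(ii)] $\ga_-<u(\cdot,t)<\ga_+$ on $\R$ for all large $t$;
\item[(iii)] $u(\cdot,t)-\theta$ changes sign infinitely many times for every $t\ge0$.
\end{itemize}
\end{theorem}

This settles the first two questions simultaneously. Statement (ii) is also new under (ND). It sharpens \cite[Theorem 1.3]{PP2}, which confines to $(\ga_-,\ga_+)$ only the nonstationary limit profiles.

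\begin{corollary}
For any locally Lipschitz $f$, every bounded solution of \eqref{eq} satisfying \emph{(NC)} is quasiconvergent.
\end{corollary}
\begin{proof}
With $t$ as in (NC), the function $u(\cdot,t)$ belongs to $\cV$ and takes each value finitely many times. Apply Theorem \ref{th:main} with this initial datum.
\end{proof}

The answer to the third question depends on the behavior of $f$ at $\ga_\pm$. The following condition is implied by (ND):
\begin{description}
\item[(L)] for each finite $\ga\in\{\ga_-,\ga_+\}$, one has $\liminf|f(s)|/|s-\ga|>0$ as $s\to\ga$ within $(\ga_-,\ga_+)$.
\end{description}

\begin{theorem}\label{th:half}
Let $\theta$ be a repelling zero of $f$ for which \emph{(L)} holds, and let $u$ be a bounded solution with $u_0(\pm\infty)=\theta$. Assume that for some $t\ge0$ there is a half-line on which $u(\cdot,t)-\theta$ neither changes sign nor vanishes identically. Then $u$ is quasiconvergent.
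\end{theorem}

In particular, this applies if $u(\cdot,t)$ has no critical points on some half-line. Condition (L) cannot be omitted, even when $\theta$ is a simple zero.

\begin{theorem}\label{th:ex}
There are $f\in C^\infty(\R)$ and $u_0\in C^\infty(\R)$ such that $f(\pm1)=0$, $f'(0)=1$, $sf(s)>0$ for $0<|s|<1$, $|u_0|\le1/4$, $u_0(\pm\infty)=0$, and the following holds. The solution $u$ is bounded and not quasiconvergent, although for every $t\ge0$ one has $u(\cdot,t)>0>u_x(\cdot,t)$ near $+\infty$.
\end{theorem}

Our last theorem concerns compactly supported data. It was known under (ND) for data with finitely many sign changes \cite{PP2}. We need neither assumption, but we require slightly more regularity at $\theta$.

\begin{theorem}\label{th:comp}
Assume that $u_0-\theta$ has compact support and $f$ is of class $C^{1,\alpha}$ near $\theta$, for some $\theta\in\R$ and $\alpha\in(0,1)$. If $u$ is bounded, it is quasiconvergent.
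\end{theorem}

We do not address the finer question of when $\om(u)$ is a single steady state.

As in \cite{MP,PP1}, we compare the spatial trajectories of $u$ with those of periodic steady states. The difficulty is that $u$ may intersect such a steady state infinitely often. In \cite{PP2,PP3} this is overcome by a classification of entire solutions and chain recurrence. We instead lift both trajectories to the universal cover of a punctured phase plane and count their tangencies by an argument principle. For Theorem \ref{th:half} we apply related counts to slow traveling waves, and combine them with a gradient bound in the spirit of Modica \cite{Mo} and a localized energy identity (cp.\ \cite{GS,R}).

Section \ref{s:traj} states two propositions which imply Theorem \ref{th:main}. They are proved in Sections \ref{s:pre} and \ref{s:tang}, and the latter section also contains the proof of Theorem \ref{th:comp}. Theorems \ref{th:half} and \ref{th:ex} are proved in Sections \ref{s:half} and \ref{s:ex}.

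Changing $f$ outside a neighborhood of the closure of the range of $u$, we assume in Sections \ref{s:traj}--\ref{s:half}, without loss of generality, that
\begin{description}
\item[(MF)] $f(s)=s$ for all large $|s|$.
\end{description}
In these sections $M>0$ denotes a Lipschitz constant of $f$.

\section{Spatial trajectories and recurrent tangencies}\label{s:traj}

We identify the phase plane with $\mathbb C$ and write
\[
Z[v]:=v_x+iv .
\]
The curve $x\mapsto Z[v](x,t)$ is the \emph{spatial trajectory} of $v(\cdot,t)$, and the zeros of $Z[v]$ are the \emph{multiple zeros} of $v$. Along a steady state $\psi$ the quantity $H(\psi,\psi')$ is constant, where
\[
H(s,p):=p^2/2+F(s),\qquad F(s):=\int_0^sf .
\]
We say that $u$ has \emph{recurrent tangencies} with $\psi$ if $u\not\equiv\psi$ and $u-\psi$ has multiple zeros $(x_n,t_n)$ with $x_n$ bounded and $t_n\to\infty$.

\begin{proposition}\label{p:exist}
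A bounded solution which is not quasiconvergent has recurrent tangencies with some nonconstant periodic steady state.
\end{proposition}

\begin{proposition}\label{p:key}
A bounded solution $u$ has no recurrent tangencies with a nonconstant periodic steady state $\psi$ in any of the following cases.
\begin{description}
\item[(T1)] $u_0\in\cV$ and $u_0(-\infty)\ne u_0(\infty)$.
\item[(T2)] The range of $\psi$ contains a zero $\beta$ of $f$ with one of the following properties: $u(\cdot,t)-\beta$ has finitely many zeros for some $t>0$; or $u(X_\pm(t),t)\ne\beta$ for all large $t$, where $X_\pm$ are continuous and $X_\pm(t)\to\pm\infty$.
\item[(T3)] $u_0(\pm\infty)=\theta$ is a repelling zero in the range of $\psi$, and there is no $t$ with $\ga_-<u(\cdot,t)<\ga_+$.
\end{description}
\end{proposition}

Recall that for $u_0\in\cV$ the limits $u(\pm\infty,t)$ exist and solve $\dot\xi=f(\xi)$, and that $u_x(\pm\infty,t)=0$; the convergence is locally uniform in $t>0$ (cp.\ \cite[Lemma 3.1]{PP1}).

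\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\psi$ from Proposition \ref{p:exist}. None of (T1)--(T3) can hold. Thus both limits of $u_0$ equal some $\theta$. If $\beta\ne\theta$ is a zero of $f$, then $u(\pm\infty,1)\ne\beta$. The zeros of $u(\cdot,1)-\beta$ are isolated (Lemma \ref{l:zero} below), so they are finite in number. Hence no such $\beta$ lies in the range of $\psi$. Since $f(\min\psi)<0<f(\max\psi)$, this range contains exactly one zero of $f$, namely $\theta$, and $\theta$ is repelling. This is (i).

The failure of (T3) and the comparison principle give (ii). Finally, if $u(\cdot,t)-\theta$ had finitely many sign changes, then $u(\cdot,t+1)-\theta$ would have finitely many zeros by Lemmas \ref{l:zero} and \ref{l:sign}, and (T2) would hold.
\end{proof}

\begin{remark}
Case (T2) does not require $u_0\in\cV$, and the range of $\psi$ always contains a local minimizer of $F$. Hence an arbitrary bounded solution is quasiconvergent if, for each local minimizer $\beta$ of $F$, the function $u(\cdot,t)-\beta$ has finitely many zeros for some $t>0$.
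\end{remark}

\section{Preliminaries}\label{s:pre}

\subsection{Zero number}
The function $u_x$ and the difference of two solutions of \eqref{eq} solve equations of the form
\begin{equation}\label{lin}
v_t=v_{xx}+b(x,t)v,\qquad x\in\R,\ t\in J,\qquad |b|\le M,
\end{equation}
where $J$ is an open interval. All solutions considered below grow at most exponentially in $x$. The following results are due to \cite{An,Ch}; see \cite[Section 3.1]{PP3} for moving intervals.

\begin{lemma}\label{l:zero}
Let $v\not\equiv0$ solve \eqref{lin}. Then the zeros of $v(\cdot,t)$ are isolated. Let each endpoint of an interval $I(t)$ be either identically infinite or a continuous function of $t$ along which $v\ne0$. Then the number of zeros of $v(\cdot,t)$ in $I(t)$ is nonincreasing. If finite, it drops strictly at each time at which there is a multiple zero in $I(t)$. If $v$ and the boundary conditions extend continuously to the initial time, this number is at most the number of sign changes at that time.
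\end{lemma}

\begin{lemma}\label{l:sign}
Let $v$ be a bounded solution of \eqref{lin}, continuous on $\R\times[0,T]$, and let $v_0=v(\cdot,0)$ be nonnegative and not identically zero on $(\rho,\infty)$. Then $v>0$ on $[X,\infty)\times(0,T]$ for some $X$.
\end{lemma}
\begin{proof}
With $\Gamma_t$ the heat kernel, $v\ge e^{-Mt}\Gamma_t*v_0^+-e^{Mt}\Gamma_t*v_0^-$. Let $v_0\ge m>0$ on $[a,a+d]\subset(\rho,\infty)$. For $x\ge a+d$,
\[
\Gamma_t*v_0^+(x)\ge md\,\Gamma_t(x-a),\qquad \Gamma_t*v_0^-(x)\le\frac{2t\|v_0\|_\infty}{x-a}\,\Gamma_t(x-a).\qedhere
\]
\end{proof}

\subsection{Winding numbers}
We draw the $x$-axis horizontally and denote by $\Delta\arg$ the increment of a continuous argument along a path. Horizontal segments are oriented from left to right, and Jordan curves counterclockwise. The next lemma expresses Lemma \ref{l:zero} through the classical Pr\"ufer angle. Part (iii) is essentially \cite[Lemma 2.6]{DM}.

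\begin{lemma}\label{l:wind}
Let $v\not\equiv0$ solve \eqref{lin}.
\begin{itemize}
\item[(i)] On a closed horizontal segment containing exactly $k$ zeros of $v$, all simple, $\pi(k-1)\le\Delta\arg Z[v]\le\pi(k+1)$. In particular, $\Delta\arg Z[v]\ge-\pi$.
\item[(ii)] The zeros of $Z[v]$ are isolated in $\R\times J$ and have positive index. Thus, on a Jordan curve avoiding them and enclosing $N$ of them, $\Delta\arg Z[v]\ge2\pi N$.
\item[(iii)] If $Z[v_n]\to Z[v]$ locally uniformly, each zero of $Z[v]$ is a limit of zeros of $Z[v_n]$.
\end{itemize}
\end{lemma}
\begin{proof}
The argument of $Z[v]$ belongs to $\pi\mathbb Z$ exactly at the zeros of $v$, and at a simple zero it crosses this value upward as $x$ increases. This gives (i). Enclose a multiple zero in a small rectangle with $v\ne0$ on the vertical sides. By Lemma \ref{l:zero}, the rectangle contains finitely many multiple zeros, and we may assume that it contains just one. The increment along its boundary is $\pi$ times the difference between the numbers of zeros on the bottom and on the top, which is positive. This proves (ii), and (iii) follows from the stability of the degree.
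\end{proof}

These statements remain valid in the coordinates $(x-ct,t)$. Multiple zeros occur at only countably many times, and we always choose the horizontal sides of our contours so as to avoid them.

We also use the following form of the standard separation theorem for compact sets.
\begin{description}
\item[(Sep)] Let $E,A_0,A_1\subset\R^2$ be compact, with $A_0\cap A_1=\emptyset$, and let no connected subset of $E$ meet both $A_0$ and $A_1$. Then there is a continuous $\eta:\R^2\to[0,1]$ which equals $j$ near $A_j$ and is identically $0$ or identically $1$ near each point of $E$.
\end{description}

\subsection{Limit sets and entire solutions}
By parabolic estimates, if $u$ is bounded and $t_n\to\infty$, any sequence $u(\cdot+x_n,\cdot+t_n)$ has a subsequence converging in $C^{2,1}_{loc}(\R^2)$ to an entire solution $U$, that is, a solution on $\R^2$. Each element of $\om(u)$ is of the form $U(\cdot,0)$, with $x_n=0$.

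\begin{proof}[Proof of Proposition \ref{p:exist}]
Let $U=\lim u(\cdot,\cdot+t_n)$ be nonstationary. Then $H(U,U_x)$ is not constant. Indeed, if $U_x\equiv0$, its $t$-derivative is $U_t^2$. Otherwise its $x$-derivative is $U_xU_t$, and $U_x\ne0$ on a dense set.

The critical values of $F\in C^1(\R)$ form a null set. So at some point $(x_0,t_0)$ the value $h$ of $H(U,U_x)$ is not one of them. The set $\{H=h\}$ is compact by (MF) and contains no equilibria, so it consists of periodic orbits. Thus $Z[U](x_0,t_0)=Z[\psi](x_0)$ for a nonconstant periodic steady state $\psi$. Now apply Lemma \ref{l:wind}(iii) to $U-\psi$.
\end{proof}

\section{Tangencies with periodic steady states}\label{s:tang}

In this section we prove Proposition \ref{p:key} and Theorem \ref{th:comp}. In cases (T2) and (T3) we shift $u$ so that $\beta=0$ and $\theta=0$, respectively. Then $Z[\psi]\ne0$, and every continuous argument $\vt_\psi$ of $Z[\psi]$ satisfies $\vt_\psi(x)\to\pm\infty$ as $x\to\pm\infty$.

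\subsection{A general lemma}
The following lemma counts the tangencies that take place on one sheet of the universal cover of $\mathbb C\setminus\{0\}$.

\begin{lemma}\label{l:trap}
Let $f(0)=0$ and let $\psi\not\equiv0$ be a steady state different from $u$. Assume that $Z[u]\ne0$ in $S=[\la_-,\la_+]\times[T,\infty)$, and let $\chi$ be a continuous argument of $Q:=Z[u]/Z[\psi]$ in $S$. If $\chi\ne0$ on the vertical sides of $S$, then $u-\psi$ has only finitely many multiple zeros in $S$ at which $\chi=0$.
\end{lemma}
\begin{proof}
The points in question are the zeros of $G:=\log|Q|+i\chi$. Since
\begin{equation}\label{G}
e^G-1=Z[u-\psi]/Z[\psi],
\end{equation}
they have positive index. It therefore suffices to bound $\Delta\arg G$ from above on the boundary of $[\la_-,\la_+]\times[T,t]$, independently of $t$. The bottom is fixed. Each vertical side contributes at most $\pi$, because $\operatorname{Im}G\ne0$ there. It remains to bound $\Delta\arg G$ from below on the top, oriented from left to right.

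Fix a finite partition of $[\la_-,\la_+]$ into intervals on which the argument of $Z[\psi]$ oscillates by at most $\pi/2$, and consider one of them, $I$. By Lemma \ref{l:wind}(i),
\[
\chi(x',t)\ge\chi(x,t)-3\pi/2\qquad(x,x'\in I,\ x<x').
\]
Hence $|\chi|\le3\pi/2$ on the possibly empty interval $I'$ between the first and the last zero of $\chi(\cdot,t)$ in $I$. Each of the at most two components of $I\setminus I'$ contributes at least $-\pi$.

In the strip $|\operatorname{Im}\zeta|\le3\pi/2$, the function $(e^\zeta-1)/\zeta$ has no zeros and has a bounded continuous argument. So \eqref{G} and Lemma \ref{l:wind}(i) give, on $I'$,
\[
\Delta\arg G\ge\Delta\arg Z[u-\psi]-\Delta\arg Z[\psi]-C\ge-3\pi/2-C,
\]
with an absolute constant $C$. Summing over the partition completes the proof.
\end{proof}

\subsection{Cases (T1) and (T2)}
Case (T1) gives the quasiconvergence theorem of \cite{PP1}, and we start with the reflection argument used there. For each $\la$, the function
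\[
V_\la u(x,t):=u(2\la-x,t)-u(x,t)
\]
has nonzero limits at $\pm\infty$. Its zeros are therefore finite in number, and simple for large $t$. In particular, $u_x(\la,t)\ne0$ for large $t$. Let $\la_-<\la_+$ be any critical points of $\psi$ and let $T$ be large. Then $\operatorname{Re}Z[u-\psi]\ne0$ on the vertical sides of $[\la_-,\la_+]\times[T,t]$. So these sides and the top contribute at most $3\pi$ to $\Delta\arg Z[u-\psi]$ along the boundary. By Lemma \ref{l:wind}(ii), the number of multiple zeros inside is bounded independently of $t$.

Assume next that (T2) holds, and let $I(t)$ be $\R$ or $(X_-(t),X_+(t))$, as appropriate. For $t\ge T$, with $T$ large, $u(\cdot,t)$ has a constant finite number of zeros in $I(t)$, all simple. Thus $Z[u]$ has a continuous argument $\vt$ on $\{x\in I(t),\ t\ge T\}$. This argument is bounded. That is clear if there are no zeros. Otherwise the zeros form continuous curves along which $\vt$ is constant, and Lemma \ref{l:wind}(i) applies.

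Suppose that there are recurrent tangencies $(x_n,t_n)$. The numbers $\vt(x_n,t_n)-\vt_\psi(x_n)\in2\pi\mathbb Z$ are bounded. Passing to a subsequence and changing the branch $\vt_\psi$, we may assume that they vanish. Choose $\la_-<\inf x_n$ and $\la_+>\sup x_n$ with $|\vt_\psi(\la_\pm)|>\sup|\vt|$. After increasing $T$, Lemma \ref{l:trap} with $\chi=\vt-\vt_\psi$ yields a contradiction.

\subsection{Case (T3)}
For each $t>0$, the set $\{x:u(x,t)\in\{\ga_-,\ga_+\}\}$ is nonempty and finite. By Lemma \ref{l:zero}, for $t\ge T_0$, with $T_0$ large, its extreme points $\zeta_-(t)<\zeta_+(t)$ are continuous and $u_x(\zeta_\pm(t),t)\ne0$. We claim that for every $\la$,
\begin{equation}\label{refl}
u_x(\la,t)\ne0\quad\text{for all large $t$ such that }\la\notin[\zeta_-(t),\zeta_+(t)].
\end{equation}
By symmetry, we only consider the times at which $\la<\zeta_-(t)$. At such times $V_\la u(\zeta_-(t),t)\ne0$, because $\ga_-<u<\ga_+$ to the left of $\zeta_-(t)$.

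If $\la<\zeta_-(t)$ for all $t\ge T_0$, we apply Lemma \ref{l:zero} to $V_\la u$ on $(2\la-\zeta_-(t),\zeta_-(t))$. Otherwise we argue as in \cite{BPQ}. For each large $t$ with $\la<\zeta_-(t)$ there is a last time $s<t$ with $\zeta_-(s)=\la$. On the boundary of the region $\{\la<x<\zeta_-(t'),\ s<t'\le t\}$, the function $V_\la u$ vanishes on the left and has a fixed sign on the right. The maximum principle and the Hopf lemma give $u_x(\la,t)\ne0$. This proves \eqref{refl}.

Given $\la_-<\la_+$, let
\[
D:=\{(x,t):\ t\ge T,\ \min\{\la_-,\zeta_-(t)\}\le x\le\max\{\la_+,\zeta_+(t)\}\}.
\]
If $T$ is large, $u_x\ne0$ on the lateral boundary of $D$. So the number of zeros of $u_x$, and hence of $u$, on the horizontal sections of $D$ is bounded. The count used in case (T1), with $\psi$ replaced by $0$, shows that $Z[u]$ has finitely many zeros in $D$. Increasing $T$, we obtain a continuous argument $\vt$ of $Z[u]$ on $D$. It is bounded on the lateral boundary, and therefore on $D$.

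Suppose that there are recurrent tangencies, and choose $\la_\pm$ so that all $x_n$ lie in $(\la_-,\la_+)$. As before, we may assume that $\vt(x_n,t_n)=\vt_\psi(x_n)$. Take critical points $\la'_-<\la_-$ and $\la'_+>\la_+$ of $\psi$ with $|\vt_\psi(\la'_\pm)|>\sup_D|\vt|$. For large $t$, the argument $\vt$ extends to the larger set $D'$ corresponding to $\la'_\pm$. A point $(\la'_\pm,t)$ with $t$ large either belongs to $D$, or satisfies $u_x\ne0=\psi'$ by \eqref{refl}. In both cases $\vt\ne\vt_\psi$ there. This contradicts Lemma \ref{l:trap}, and Proposition \ref{p:key} is proved.

\subsection{Compactly supported data}
We use the backward uniqueness theorem of \cite[Theorem 5.1]{ESS} in the following form. If $G$ is bounded on $(\xi_0,\infty)\times(-1,0]$, solves $G_\tau=G_{\xi\xi}+bG$ with $b$ bounded, and vanishes at $\tau=0$, then $G\equiv0$. No boundary condition is required.

\begin{proof}[Proof of Theorem \ref{th:comp}]
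Suppose that $u$ is not quasiconvergent, and let $\theta=0$. By the proof of Theorem \ref{th:main}, $f(0)=0$, $a:=f'(0)\ge0$, and $0$ lies in the range of the steady state $\psi$ of Proposition \ref{p:exist}. We reach a contradiction by verifying (T2). By symmetry, it suffices to find $X_+$. We may assume that $u_0=0$ on $[0,\infty)$.

By comparison, $|u|\le Ce^{(M+1)t-x}$. Hence the bounded function $b:=f(u)/u-a$, set equal to $0$ where $u=0$, satisfies $|b|\le Ce^{-\alpha t}$ for $x\ge Kt$, where $K=M+2$. For $s\ge K+1$, the function $w=e^{sx-(s^2+a)t}u$ solves $w_t=w_{xx}-2sw_x+bw$, and $|w|\le Ce^{s(x-Kt)-t}$ for $x\le Kt$. Thus, in the norm of $L^1\cap L^\infty$,
\[
\|bw\|\le Ce^{-\alpha t}\|w\|+Ce^{-t},\qquad\|w(\cdot,0)\|\le C,
\]
with $C$ independent of $s$. By Gronwall's lemma, $\|w\|\le C$, so $\|bw\|\le Ce^{-\alpha t}$. Duhamel's formula then gives $|w|\le Ct^{-1/2}$. Taking $s=x/(2t)$, we find that the Appell transform
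\[
G(\xi,\tau):=\sqrt t\,e^{x^2/(4t)-at}u(x,t),\qquad\xi=x/t,\quad\tau=-1/t,
\]
is bounded for $\xi>2K+2$, $-1<\tau<0$. It solves $G_\tau=G_{\xi\xi}+t^2bG$, and $t^2b$ is bounded in this region. By interior estimates, $G$ extends continuously to $\tau=0$. Since $G\not\equiv0$, there is $\xi$ with $G(\xi,0)\ne0$. We can take $X_+(t)=\xi t$.
\end{proof}

\section{Solutions of constant sign on a half-line}\label{s:half}

We prove Theorem \ref{th:half} by contradiction. Throughout this section, $u$ satisfies its hypotheses with $\theta=0$ and is not quasiconvergent. Modifying $f$ away from the range of $u$, we assume that $\ga_\pm$ are finite, with (L) and (MF) still valid. By Theorem \ref{th:main}(ii) and Lemma \ref{l:sign}, after a time shift and possibly a reflection in $x$, we have $\ga_-<u<\ga_+$ and
\begin{equation}\label{right}
\text{for each $t_1>0$ there is $X$ such that $u\ne0$ on }[X,\infty)\times[0,t_1].
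\end{equation}
Replacing $u$ by $-u$ if necessary, we also assume that $F(\ga_+)\le F(\ga_-)$. Set
\[
W(s):=F(\ga_+)-F(s),\qquad P:=u_x^2/2-W(u).
\]
There are two possibilities:
\begin{description}
\item[(A1)] $W(\ga_-)=0$, and $W>0$ on $(\ga_-,\ga_+)$;
\item[(A2)] $W<0$ on $[\ga_-,\hat p)$ and $W>0$ on $(\hat p,\ga_+)$, for some $\hat p\in(\ga_-,0)$.
\end{description}
In case (A2), for $0<m<-W(\ga_-)$, let $\psi_m$ be the even steady state with $\psi_m'^2/2=W(\psi_m)+m$ and $\psi_m(0)\in(\ga_-,\hat p)$. It increases on an interval $[0,\ell_m]$ with $\psi_m(\ell_m)=\ga_+$. We note that
\begin{equation}\label{nospread}
\text{there are no $x_0$, $t$, $m$ such that }u(x_0+\cdot,t)\le\psi_m\text{ on }[-\ell_m,\ell_m].
\end{equation}
This follows from a classical argument \cite{AW}. Extended by $\ga_+$, the function $\psi_m$ is a supersolution, and the solution starting from it decreases to a steady state $\vp$ with $\ga_-\le\vp<\ga_+$. Distinct steady states cannot touch, so $\vp$ lies below all shifts of this supersolution. Thus $\vp<0$, so $\vp$ is convex, and $\vp\equiv\ga_-$. If \eqref{nospread} failed, $u$ would therefore converge to $\ga_-$.

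We will show that the positive part of $P$ is exponentially small and that $u$ approaches $\ga_+$ or $\ga_-$ exponentially along a ray. An energy identity then gives the contradiction.

\subsection{A gradient bound}
Let $I=[\ga_-,\ga_+]$ in case (A1). In case (A2), let $I=[p_0,\ga_+]$ with $p_0=(\ga_-+\hat p)/2$.

\begin{lemma}\label{l:q}
There are a concave function $q\in C^2(I)$ and constants $\kappa,\e_0>0$ with the following properties.
\begin{itemize}
\item[(i)] On $I\setminus\{\ga_\pm\}$, the ratio $q(s)/\dist(s,\{\ga_\pm\})$ lies between two positive constants, and $fq'+2W^+q''+\kappa q<0$.
\item[(ii)] Let $0<\e\le\e_0$. If $u(\cdot,t)$ takes values in $I$ and $P\le\e q(u)$ on $\R\times\{t\}$, then this inequality is strict at the critical points of $u(\cdot,t)$.
\end{itemize}
\end{lemma}
\begin{proof}
In case (A1), take any $q$ with $q''<0$ and $q(\ga_\pm)=q'(0)=0$. Then $fq'\le0$, and (i) follows from (L). Statement (ii) holds because $P<0$ at critical points.

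In case (A2), let
\[
\Lambda(s):=((s-\hat p)^+)^N,\qquad q_0(s):=\int_s^{\ga_+}\Lambda,\qquad q(s):=q_0(s)-\tau(\ga_+-s),
\]
with $N\ge2$ large and $\tau>0$ small. Then $fq'+2W^+q''=\tau f-f\Lambda-2W^+\Lambda'$. On $[p_0,\hat p]$ this equals $\tau f<0$. On $(\hat p,0]$ it is negative for large $N$, since $W(s)/(s-\hat p)$ is bounded below by a positive constant. On $(0,\ga_+)$ it is at most $-(\Lambda(0)-\tau)f$. In view of (L), this gives (i) for each small $\tau$.

Let $\Phi$ be the even steady state with $\Phi(0)=\hat p$. Set $r=M^{-1/2}$, fix $p_1\in(\hat p,\Phi(r))$, and let $3d=q_0(\hat p)-q_0(p_1)$ and $k=q_0(\hat p)-2d$. We take $\tau$ so small that
\[
q\ge k+d\ \text{ on }[p_0,\hat p],\qquad q<k\ \text{ on }[p_1,\ga_+],\qquad\tau r^2<d/\max_I|f|.
\]
Suppose that equality holds in (ii) at a critical point $x_0$. Then $a:=u(x_0,t)$ satisfies $W(a)=-\e q(a)$, so $a<\hat p$. Let $\Psi$ solve
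\[
\Psi''+f(\Psi)=\e q'(\Psi),\qquad\Psi(0)=a,\quad\Psi'(0)=0 .
\]
Then $\Psi'^2/2=(W+\e q)(\Psi)$, whereas $u_x^2/2\le(W+\e q)(u)$. Since $W+\e q>0$ on $(a,\ga_+)$, integration gives $u(x_0+x,t)\le\Psi(x)$ as long as $\Psi<\ga_+$.

Consider $D:=\psi_{\e k}-\Psi$. We have $D'(0)=0$ and $D(0)\ge\e d/\max_I|f|$. For small $\e_0$, both functions are close to $\Phi$ on $[0,r]$, and $\Psi(r)>p_1$. As long as $D\ge0$, we have $D''+MD\ge-\e\tau$. Hence
\[
D(x)\ge D(0)\cos(\sqrt M x)-\e\tau x^2/2>0\qquad(0\le x\le r).
\]
At a first zero of $D$ in $(r,\ell_{\e k}]$ we would have $D'>0$, because $q<k$ there. This is impossible. So $\Psi<\psi_{\e k}$ on $[0,\ell_{\e k}]$, contradicting \eqref{nospread}.
\end{proof}

\begin{lemma}\label{l:modica}
$P(x,t)\le Ce^{-\kappa t}$ for all $x\in\R$ and all large $t$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{P}
P_x=u_xu_t,\qquad P_t-P_{xx}=(f(u)-u_{xx})u_t=f(u)^2-u_{xx}^2 .
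\end{equation}
The last expression is H\"older continuous, so $P$ is of class $C^{2,1}$.

\emph{Step 1: $m:=\limsup_{t\to\infty}\sup_xP\le0$.} Suppose that $m>0$. There is an entire solution $U$, a limit of shifts of $u$, for which the corresponding function $P$ attains its maximum $m$ at $(0,0)$. By $m>0$ and \eqref{nospread}, $U\not\equiv\ga_\pm$, and therefore $\ga_-<U<\ga_+$.

If $U_x(0,0)\ne0$, then \eqref{P} and the strong maximum principle give $P(\cdot,0)=m$ on the maximal interval around $0$ on which $U_x(\cdot,0)\ne0$. Since $W+m>0$ on $[U(0,0),\ga_+]$, the function $U(\cdot,0)$ reaches $\ga_+$, which is impossible. If $U_x(0,0)=0$, then (A2) holds and $U(0,0)=\psi_m(0)$. The inequality $P\le m$ gives $U(\cdot,0)\le\psi_m$ on $[-\ell_m,\ell_m]$. Then $U(\cdot,1)<\psi_m$ on this interval, contradicting \eqref{nospread}.

As $P\ge-W(u)$, it follows that $u(\cdot,t)$ takes values in $I$ for large $t$.

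\emph{Step 2: $P<\e_0q(u)$ on $\R$ for all large $t$.} Suppose that this fails at points $(x_n,t_n)$ with $t_n\to\infty$. By Step 1, along a subsequence, $u(x_n,t_n)\to\ga\in\{\ga_\pm\}$, where $W(\ga)=0$. At these points the positive function $v=|u-\ga|$ satisfies $v_x^2\ge\delta v$ for some $\delta>0$. By the strong maximum principle, $v(\cdot+x_n,t_n)\to0$ in $C^2_{loc}(\R)$. Taylor's formula with the increment $-2v/v_x\to0$ then shows that $v$ takes a negative value, a contradiction.

\emph{Step 3.} Take $t_0$ large and set $\e(t)=\e_0e^{-\kappa(t-t_0)}$ and $R=P-\e(t)q(u)$. This function is negative at $t=t_0$ and near $x=\pm\infty$. Suppose that it vanishes somewhere, and consider a zero at the first such time. There $R_x=0$ and $R_t-R_{xx}\ge0$. By Lemma \ref{l:q}(ii), $u_x\ne0$, so $R_x=0$ means that $u_{xx}=\e q'-f$. Also $u_x^2\ge2W^+$. Hence
\[
R_t-R_{xx}=f^2-u_{xx}^2+\e(\kappa q-fq'+q''u_x^2)\le\e(fq'+2W^+q''+\kappa q)<0 .
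\]
This contradiction shows that $R<0$ for all $t\ge t_0$.
\end{proof}

\subsection{Slowly moving frames}
For $c>0$, let $u^c(y,t):=u(y+ct,t)$. We compare $u^c$ with solutions of
\begin{equation}\label{tw}
\phi''+c\phi'+f(\phi)=0 .
\end{equation}
Along nonconstant solutions, $H(\phi,\phi')$ is strictly decreasing. Consider a solution $\phi\not\equiv0$ which at some point has $\ga_-<\phi<\ga_+$ and $H\le F(\ga_+)$. It tends to $0$ as $y\to\infty$. As $y$ decreases, it either reaches $\{\ga_\pm\}$ at a first point $y=-R$ or converges to $\ga_\pm$.

The latter happens for at most two orbits. Indeed, such a solution is strictly monotone near $-\infty$, and $p=\phi'$ satisfies $dp/ds=-c-f(s)/p$ as a function of $s=\phi$. The distance between two such functions $p$ vanishes at $\ga_\pm$ and does not increase as $s$ moves away from $\ga_\pm$.

\begin{lemma}\label{l:nonzero}
There is $c_0>0$ such that $0\notin\om(u^c)$ for all $c\in(0,c_0)$.
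\end{lemma}
\begin{proof}
Let $\psi$ be as in Proposition \ref{p:exist}. By the proof of Theorem \ref{th:main}, its range lies in $(\ga_-,\ga_+)$ and contains $0$. Let $h=H(\psi,\psi')>0$. The curve $x\mapsto Z[u](x,t)/Z[\psi](x)$ begins and ends at $0$. By Lemma \ref{l:wind}(ii), its winding number about $1$ is nonincreasing in $t$ and drops at each tangency. After a time shift, we may assume that this number is negative at $t=0$.

Choose $A$ such that $H(u,u_x)<h/2$ for $|x|\ge A$, $t=0$. By \eqref{right}, $u(\cdot,0)$ has a finite number $k$ of zeros in $[-A,\infty)$. Choose $Y>A$ such that
\begin{equation}\label{Y}
\Delta\arg Z[\psi]>\pi(k+5)\quad\text{on $[y,Y]$, for all }y\in[-A,A].
\end{equation}
For each small $c>0$, there is a solution $\phi$ of \eqref{tw} which is as close to $\psi$ in $C^1([-A,Y])$ as we need and reaches $\{\ga_\pm\}$ at some $-R<-A$. Then $H(\phi,\phi')>h/2$ on $[-R,Y]$.

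Suppose that $0\in\om(u^c)$. Take $t_1>0$ with $H(u^c,u^c_y)<h/2$ on $[-R,Y]\times\{t_1\}$. On the rectangle $\mathcal R=[-R,Y]\times[0,t_1]$, define
\[
Q:=Z[u^c]/Z[\phi],\qquad E:=\{(y,t)\in\mathcal R:\ Q(y,t)\in[1,\infty)\}.
\]
In $(\ga_-,\ga_+)\times\R$, the function $H$ increases along rays from the origin. So $H(u^c,u^c_y)>h/2$ on $E$. Thus $E$ misses the top of $\mathcal R$ and meets the bottom only in $(-A,A)$. It also misses the left side, where $\phi\in\{\ga_\pm\}$.

We claim that a connected subset of $E$ joins the bottom to the right side. If not, take $\eta$ from (Sep), with $A_1$ the bottom and $A_0$ the part of $E$ on the right side. The zeros of $\eta Q-1$ lie in $E$, and near each of them $\eta Q-1=Z[u^c-\phi]/Z[\phi]$. So they have positive index. On the other hand, on $\partial\mathcal R$ the function $\eta Q$ avoids the slit $[1,\infty)$, except on $(-A,A)\times\{0\}$, where it is close to $Z[u]/Z[\psi]$. The latter function also avoids the slit for $|x|\ge A$, $t=0$. Hence the winding number of $\eta Q$ about $1$ along $\partial\mathcal R$ is negative. This contradiction proves the claim.

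Near this connected set there is a simple arc $\Gamma\subset\mathcal R$, on which $\operatorname{Re}Q>0$, from a point $(y,0)$ with $|y|<A$ to a point $(Y,t')$. We may assume that it meets the bottom and the right side only at its endpoints. By \eqref{Y}, $\Delta\arg Z[u^c]>\pi(k+3)$ on $\Gamma$.

Take $X>Y$ with $u^c\ne0$ on $\{X\}\times[0,t']$. Close $\Gamma$ to a Jordan curve by the segments $[y,X]\times\{0\}$, $\{X\}\times[0,t']$ and $[Y,X]\times\{t'\}$. Lemma \ref{l:wind} gives $\Delta\arg Z[u^c]\le\pi(k+1)+\pi+\pi$ on $\Gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{l:left}
For each $c\in(0,c_0)$ there is $L_c$ such that no function in $\om(u^c)$ takes a value in $[\ga_-/2,\ga_+/2]$ on $(-\infty,-L_c]$.
\end{lemma}
\begin{proof}
Let $E_\e:=\{(y,t):|y|\le1,\ t\ge1/\e,\ |Z[u^c]|\le\e\}$. For small $\e>0$,
\begin{itemize}
\item[(a)] no connected subset of $E_\e$ meets both lines $y=\pm1$;
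\item[(b)] there are arbitrarily large $t$ for which $[-1,1]\times\{t\}$ misses $E_\e$.
\end{itemize}
Indeed, by Lemma \ref{l:nonzero}, every limit $U$ of $u^c(\cdot,\cdot+t_n)$, $t_n\to\infty$, is nontrivial, so the zeros of $Z[U]$ are isolated. This gives (b). If (a) failed for a sequence $\e_n\to0$, we could take points $(0,t_n)$ on the connected sets. We would obtain a limit $U$ such that $Z[U]$ vanishes somewhere on every small circle about the origin, which is impossible.

Fix such an $\e$. The compact set
\[
K:=\{(s,p):s\in[\ga_-/2,\ga_+/2],\ H(s,p)\le F(\ga_+)\}
\]
lies in the basin of the asymptotically stable equilibrium $0$ of \eqref{tw}. Choose $L_c>1$ such that each solution passing through $K$ at some $y_0\le-L_c$ satisfies $|Z[\phi]|\le\e/2$ on $[-1,1]$.

Suppose that a limit $U$ as above has $U(y_0,0)\in[\ga_-/2,\ga_+/2]$ for some $y_0\le-L_c$. Decreasing $y_0$ slightly if necessary, we have $Z[U](y_0,0)\ne0$. By Lemma \ref{l:modica}, $(U,U_y)(y_0,0)\in K$. Let $\phi$ solve \eqref{tw} with these data at $y_0$. By (a), $U\not\equiv\phi$. So, by Lemma \ref{l:wind}(iii), $u^c-\phi$ has multiple zeros near $y_0$ at arbitrarily large times. We show that this is impossible.

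Fix a time $T\ge1/\e$ as in (b), and let $t_1>T$ be another such time. Take $R$ and $X>1$ such that $u^c\ne\phi$ at $y=-R$ and $u^c\ne0$ at $y=X$ for $t\in[T,t_1]$. Here $-R$ is the point where $\phi$ reaches $\{\ga_\pm\}$, if there is one. Otherwise $\phi(-\infty)\ne0=u(-\infty,t)$, and any large $R$ will do. By (a) and (Sep), there is a continuous $\eta$ on $[-R,X]\times[T,t_1]$, with values in $[0,1]$, which equals $1$ for $y\le-1$, equals $0$ for $y\ge1$, and is identically $0$ or $1$ near each point of $E_\e$. Set
\[
\hat Z:=Z[u^c]-\eta Z[\phi].
\]
The zeros of $\hat Z$ with $|y|\le1$ lie in $E_\e$. Thus, near each of its zeros, $\hat Z$ coincides with $Z[u^c]$ or with $Z[u^c-\phi]$, and all indices are positive.

Each vertical side contributes at most $\pi$ to $\Delta\arg\hat Z$. On the top and the bottom, $\hat Z=Z[u^c-\phi]$ for $y\le-1$, and $\operatorname{Re}(\hat Z/Z[u^c])>0$ for $y\ge-1$. By Lemma \ref{l:wind}(i), the increment on the top is at least $-3\pi$. The increment on the bottom is bounded independently of $R$, $X$ and $\eta$, since only finitely many zeros are involved at time $T$. Hence the number of multiple zeros of $u^c-\phi$ in $(-R,-1)\times(T,t_1)$ is bounded independently of $t_1$.
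\end{proof}

\begin{lemma}\label{l:ray}
There are $c>0$ and $\ga\in\{\ga_\pm\}$, with $W(\ga)=0$, such that $u(ct,t)-\ga$ and $u_x(ct,t)$ decay exponentially as $t\to\infty$.
\end{lemma}
\begin{proof}
For each $c\in(0,c_0)$, Lemma \ref{l:left} shows that $u(ct-L_c,t)\ne0$ for large $t$. By \eqref{right} and Lemma \ref{l:zero}, the number of zeros of $u(\cdot,t)$ in $(ct-L_c,\infty)$ is eventually a finite constant. Choose $c_1<c_2$ for which these constants agree. For large $t$, the solution then has a fixed sign between the two lines $x=c_it-L_{c_i}$. Let $\ga\in\{\ga_\pm\}$ have this sign.

The even steady state $\vp$ with $\vp(0)=\ga/2$ has a first positive zero $\ell$. Let $t$ be large, and let $[x-\ell,x+\ell]$ lie between the two lines at time $t$. Define $s\le t$ by $x+\ell=c_2s-L_{c_2}$. Then $s$ is large too, and $u(\cdot,s)/\ga>1/2$ on this interval by Lemma \ref{l:left}. The interval stays between the lines during $[s,t]$, so comparison with $\vp(\cdot-x)$ gives $u(x,t)/\ga\ge1/2$.

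By (L), the function $v=|u-\ga|$ therefore satisfies $v_t\le v_{xx}-\mu v$ at all these points, for some $\mu>0$. Let $c=(c_1+c_2)/2$ and let $\nu>0$ be small. On the box $|x-ct|\le\nu t$, $(1-\nu)t\le s\le t$, the maximum principle yields
\[
v(x,s)\le Ce^{-\mu(s-(1-\nu)t)}+C\,\frac{\cosh(\sqrt\mu\,(x-ct))}{\cosh(\sqrt\mu\,\nu t)} .
\]
This and interior estimates give the decay. In case (A2), $\ga=\ga_-$ is ruled out by \eqref{nospread}, so $W(\ga)=0$ in both cases.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{th:half}}
The energy density $e:=u_x^2/2+W(u)$ satisfies $e_t=P_{xx}-u_t^2$ and $e\ge-P$. Fix $y\in\R$, take $c$ from Lemma \ref{l:ray}, and for large $t$ set
\[
J(t):=\int_y^{ct}(x-y)\,e(x,t)\,dx .
\]
By Lemma \ref{l:modica}, $J$ is bounded below. Moreover,
\[
J'(t)+\int_y^{ct}(x-y)u_t^2\,dx=P(y,t)-P(ct,t)+(ct-y)(u_xu_t+ce)(ct,t).
\]
By Lemmas \ref{l:modica} and \ref{l:ray}, the right-hand side is bounded above by an integrable function of $t$. Since $y$ is arbitrary, $\int_1^\infty\int_{-L}^Lu_t^2\,dx\,dt<\infty$ for every $L$. So all limits of $u(\cdot,\cdot+t_n)$, $t_n\to\infty$, are stationary. This contradicts the assumption that $u$ is not quasiconvergent.\qed

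\section{A counterexample with degenerate outer zeros}\label{s:ex}

As in \cite{ER,P1}, the nonstationary limit profiles will come from infinitely many collisions of pairs of fronts near the origin. Here all the fronts must come from the left. We arrange that a negative region first expands and then contracts. The contraction starts earlier at its left end than at its right end, so the region is displaced to the right.

\subsection{The inductive scheme}
Let $r_n=1-2^{-n}$. Fix smooth functions $b_n\ge0$ which are positive exactly on $(r_n,r_{n+1})$, are nonincreasing near $r_{n+1}$, and have integral $1$. Set $\delta_n=2^{-n-2}/\|b_n\|_{C^n}$. A pair $(g,v_0)$ of smooth functions is \emph{admissible of order} $n\ge1$ if:
\begin{itemize}
\item $g(s)=s$ for $|s|\le1/4$, $sg(s)>0$ for $0<|s|<r_n$, $g=0$ for $|s|\ge r_n$, $g$ is nonincreasing near $\pm r_n$, and $0<\int g<\delta_n$;
\item $|v_0|\le1/4$, $|v_0'|\le1$, $v_0(x)=e^{-x^2}/4$ for $x\ge0$, and $v_0=4^{-n}$ near $-\infty$;
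\item the solution $v$ with nonlinearity $g$ and initial datum $v_0$ is positive on $\R$ for large $t$.
\end{itemize}
Pairs of order $1$ exist, since we can take $v_0>0$.

\begin{lemma}\label{l:step}
Let $(g,v_0)$ be admissible of order $n$, and let $T,L>0$ and $\bar r\in(1/4,r_n)$. There is an admissible pair $(f,u_0)$ of order $n+1$ such that
\begin{itemize}
\item[(i)] $f=g$ on $[-\bar r,\bar r]$ and $\|f-g\|_{C^n}\le2^{-n}$;
\item[(ii)] $u_0=v_0$ on $[-L,\infty)$, and $|u_0|\le4^{-n}$ wherever $u_0\ne v_0$;
\item[(iii)] for some $s>T$, the solution satisfies $u(\cdot,s)>0$ and $|Z[u](0,s)|=1/8$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:ex}]
Apply the lemma repeatedly, and denote by $s_n$ the time produced at step $n$. At this step, take $T\ge\max\{n,s_1,\dots,s_{n-1}\}$. Take $\bar r>r_{n-1}$ such that all solutions with nonlinearity $g$ and data bounded by $1/4$ stay in $[-\bar r,\bar r]$ up to time $T$. Take $L\ge n$ so large that the old and the new solution differ by at most $2^{-n}$ in $C^1([-n,n])$ for $1\le t\le T$.

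The nonlinearities converge in $C^\infty$ and the data converge locally, to functions $f$ and $u_0$ with the properties listed in the theorem. For the limit solution $u$, Lemma \ref{l:sign} gives $u>0>u_x$ near $+\infty$. Any accumulation point $\vp$ of $u(\cdot,s_n)$ satisfies $\vp\ge0$ and $|Z[\vp](0)|=1/8$. A steady state with the latter property is a shift of $\frac18\sin x$. Hence $\vp$ is not a steady state.
\end{proof}

\subsection{Proof of Lemma \ref{l:step}}
Write $q=r_n$ and $r=r_{n+1}$. Increasing $T$ and then $\bar r$, we assume that $v(\cdot,T)>0$ and that solutions with data bounded by $1/4$ stay in $[-\bar r,\bar r]$ up to time $T$.

\emph{Step 1: the nonlinearity.} Let $g_1(s)=g(s)-b_n(-s)\int g-\rho(s)$, where $\rho\ge0$ is a small smooth function supported near $-q$, with $\rho(-q)>0$. Let $g_2=g_1+2b_n\int\rho$. Then $g_1$ is bistable on $[-r,q]$, and $\int g_1<0<\int g_2$. Fix a smooth $\zeta:\R\to[0,1]$, supported in $[-2,2]$ and equal to $1$ exactly on $[-1,1]$. We define
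\[
f:=(1-\zeta_d)g_2+\mu\zeta_d,\qquad\zeta_d(s):=\zeta((s-q)/d),\qquad\tau:=2d/\mu .
\]
Thus $\tau$ is the time that solutions of $\dot\xi=f(\xi)$ spend in $[q-d,q+d]$. Since $g_2$ is flat at $q$, $\|f-g_2\|_{C^n}$ is small if $d>0$ is small and $\mu>0$ is small depending on $d$. With $\rho$ fixed small enough, $f$ then satisfies (i) and the conditions of order $n+1$. Also $|f'|\le M$, with $M$ independent of $d$ and $\mu$.

\emph{Step 2: barriers.} There are increasing solutions of $\phi_i''+\sigma_i\phi_i'+g_i(\phi_i)=0$, $i=1,2$, with
\[
\phi_i(-\infty)=-r,\qquad\phi_1(\infty)=q,\qquad\phi_2(\infty)=r,\qquad\sigma_2<0<\sigma_1 .
\]
For $i=1$ this is \cite[Theorem 2.4]{FM}, which provides a front for every $C^1$ function that vanishes at the ends of an interval, is negative to the left of an interior point, and is positive to the right of it. The sign of the speed follows from $\sigma_i\int\phi_i'^2=-\int g_i$.

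For $i=2$, take the fronts of $g_2+\nu\zeta_d$, normalized by $\phi(0)=0$, and let $\nu\to0$ along a subsequence. Their speeds $\sigma$ are negative, so $\phi'^2/2+G(\phi)$ is increasing, where $G$ is the primitive of the nonlinearity. This bounds $\phi'(0)$, and hence the speeds, because $\phi'(0)\ge|\sigma|r$. The limit profile cannot tend to $0$ or to $q$, since $G(-r)>G(q)>G(0)$ for $g_2$. So it connects $-r$ to $r$. We fix $\phi_1,\phi_2$ once and for all.

Set $k=\sigma_1/(4M)$ and $\kappa=k\sigma_1/4$, taking $M$ so large that $\kappa<1$. We will choose small parameters $\e,\beta,d,\mu$, in this order.

The function $g_i$ is nonincreasing near the limits of $\phi_i$. Hence, for small $\beta$, the profile $\phi_i+\beta$ moving with speed $\sigma_i-\e$ is a strict supersolution for $g_i$. Indeed, its residual $\e\phi_i'+g_i(\phi_i)-g_i(\phi_i+\beta)$ is positive, and it is bounded away from zero on left half-lines. We can therefore flatten the profile near $-\infty$ and, for small $d$ and $\mu$, replace $g_i$ by $f$ in the range of values used below. After shifts, we obtain nondecreasing profiles $\bar\phi_i$ on $(-\infty,0]$, which are supersolutions for $f$ when moving with speeds $\sigma_i-\e$, such that
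\[
\bar\phi_1(0)=q+d,\qquad\bar\phi_2(0)=r,\qquad\bar\phi_i=-r+\beta\ \text{ on }(-\infty,-\ell].
\]
Here $\ell$ is independent of $d$ and $\mu$. Likewise, $\phi_i-\beta$ moving with speed $\sigma_i+\e$ is a subsolution for $f$ wherever it is at least $-r$.

\emph{Step 3: the initial data.} By Lemma \ref{l:sign} and the positivity of $v(-\infty,t)$, there is $L'$ such that $v>0$ for $|x|\ge L'$, $0\le t\le T$. Increase $L>L'$ so that $v_0=4^{-n}$ on $(-\infty,-L]$, and so that all solutions with data as in (ii) are positive on $\{\pm L'\}\times[0,T]$ and on $[-L',L']\times\{T\}$.

Let $u_0^0$ agree with $v_0$ on $[-L,\infty)$ and pass monotonically to the constant $4^{-n-1}$ further to the left. Set
\[
u_0^\alpha:=u_0^0-2\alpha\,4^{-n-1}\chi\qquad(0\le\alpha\le1).
\]
Here $\chi$ is a smooth unimodal cutoff with $|\chi'|\le1$, compactly supported in the left half-line where $u_0^0=4^{-n-1}$, and equal to $1$ on a long interval. By the maximum principle and Lemma \ref{l:zero}, the corresponding solutions satisfy
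\begin{equation}\label{atT}
u^\alpha(\cdot,T)>0\text{ on }[-L',\infty),\quad u^\alpha(\cdot,T)\text{ has at most two zeros},\quad u^0(\cdot,T)>0 .
\end{equation}

Choose $T_1$ such that at this time the solutions of $\dot\xi=g_2(\xi)$ starting from $-4^{-n-1}$ and $4^{-n-1}$ are below $-r+\beta$ and above $q-\beta$, respectively. If the interval where $\chi=1$ is long enough, then $u^1(\cdot,T_1)\le-r+\beta$ on some interval $[a_1,a_1+2\ell]$. Also $u^1(\cdot,T_1)\ge q-\beta$ near $-\infty$. For small $d$, the solution stays below $q-2d$ up to time $T_1$, so these choices are independent of $d$ and $\mu$.

Define $t_*>\tau$ by
\begin{equation}\label{tstar}
-\sigma_1\tau+|\sigma_2|(t_*-\tau)=\kappa\sigma_1\tau/4 .
\end{equation}
We will show that
\begin{equation}\label{goal}
u^1(\kappa\sigma_1\tau/2,t_*)<0,\qquad u^1(0,t_*)>1/4 .
\end{equation}
Below, $C$ denotes constants independent of $\mu$. Bounds $O(\e\tau)$ hold for small $\mu$, with constants depending only on $\sigma_1$ and $\sigma_2$.

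\emph{Step 4: the upper bound.} Let $\dot\xi=f(\xi)$, $\xi(0)=1/4$. Then $\xi(t)=e^t/4$ for $t\le0$, and $\xi(t)<q+d$ for $t\le\tau$. The functions $\xi(t)$ and $\xi((1+Mk^2)t-kx+k^2)$ are supersolutions lying above $u_0^1$ at $t=0$. For $x\ge\sigma_1t/2$, the argument of the second one is at most $(1-\kappa)t+k^2$. Hence, for large $\tau$,
\begin{equation}\label{cap}
u^1<q+d\quad\text{if }t\le\tau,\quad\text{and also if }t\le(1+\kappa)\tau,\ x\ge\sigma_1t/2 .
\end{equation}
Let $i=1$ for $t\le\tau$ and $i=2$ afterwards. Let $j=1$ for $t\le(1+\kappa)\tau$ and $j=2$ afterwards. Starting from $a(T_1)=a_1$ and $b(T_1)=a_1+2\ell$, let
\[
\dot a=-(\sigma_i-\e),\qquad\dot b=\sigma_j-\e,
\]
and let each endpoint jump inward by $\ell$ when its index changes. By \eqref{tstar}, for $\tau\le t\le t_*$,
\[
a(t)\le\tfrac14\kappa\sigma_1\tau+O(\e\tau),\qquad b(t)\ge\tfrac34\kappa\sigma_1\tau-O(\e\tau).
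\]
So $b-a\ge2\ell$ on $[T_1,t_*]$ if $\e$ is small. Consequently,
\[
\max\{\bar\phi_i(a(t)-x),\ \bar\phi_j(x-b(t))\}
\]
is a supersolution on $[a(t),b(t)]$, because its two parts are joined along their common constant value. It does not decrease at the jumps. It dominates $u^1$ at $t=T_1$, and also at the endpoints, by \eqref{cap} and $u^1<r$. The comparison principle gives the first inequality in \eqref{goal}.

\emph{Step 5: the lower bound.} We use the following consequence of comparison with spatially constant solutions. If $f>0$ on $[s_1,s_2]$ and $u^1(\cdot,t)\ge s_1$ on $(-\infty,X]$, then $u^1(\cdot,t+C)\ge s_2$ on $(-\infty,X-C]$, where $C$ depends only on $M$ and a positive lower bound for $f$ on $[s_1,s_2]$.

The reflected subsolution $\phi_1-\beta$ and this observation yield
\[
u^1\ge q-(1+\e)d\qquad\text{for }t\ge C,\ x\le-(\sigma_1+\e)t-C .
\]
For small $\mu$, we have $f(s)\ge\mu$ when $|s-q|\le(1+\e)d$. Let $t_1=C+\frac{1+\e}{1-\e}\tau$. On any rectangle $|x-x_0|\le2\sqrt{\tau/\e}$, $C\le t\le t_1$, contained in the above region, consider
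\[
w:=q-(1+\e)d+(1-\e)\mu(t-C)-\e\mu(x-x_0)^2/2 .
\]
This function satisfies $w_t-w_{xx}=\mu$ and $w\le q+(1+\e)d$, and $w\le u^1$ on the parabolic boundary. Wherever $u^1<w$, we have $f(u^1)\ge\mu$. By the maximum principle, $u^1(x_0,t_1)\ge q+(1+\e)d$.

Applying the observation again, we find that $u^1\ge r-\beta$ for $x\le-\sigma_1\tau-O(\e\tau)$ at a time $\tau+O(\e\tau)<t_*$. The reflected subsolution $\phi_2-\beta$ moves to the right with speed $|\sigma_2|-\e$. By \eqref{tstar}, it follows that $u^1(x,t_*)>1/4$ for $x\le\kappa\sigma_1\tau/4-O(\e\tau)$. This proves \eqref{goal}.

\emph{Step 6: a collision at the origin.} Since $u^\alpha\ge u^1$, we have $u^\alpha(0,t_*)>1/4$ for all $\alpha$. Perturbing $t_*$, we may assume that the zeros of $u^1(\cdot,t_*)$ are simple.

Suppose that $Z[u^\alpha](0,t)\ne0$ for all $(\alpha,t)\in[0,1]\times[T,t_*]$. The value $u^\alpha(0,t)$ is positive on the sides $\alpha=0$, $t=T$ and $t=t_*$ of this rectangle. So $t\mapsto Z[u^1](0,t)$ has a continuous argument lying in $(0,\pi)$ at both $t=T$ and $t=t_*$. Consider now $u^1$ on $[0,X]\times[T,t_*]$, with $X$ large. It is positive on the bottom and on the right side, and by \eqref{goal} it has at least two zeros on the top. Hence $\Delta\arg Z[u^1]\le-2\pi$ on the boundary, contradicting Lemma \ref{l:wind}(ii).

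Thus some $u^\alpha$ has a multiple zero $(0,t')$ with $T<t'<t_*$. By \eqref{atT} and Lemma \ref{l:zero}, $u^\alpha(\cdot,t)$ has at most one zero for $t>t'$. It is positive near $\pm\infty$, so $u^\alpha>0$ for $t>t'$ by the strong maximum principle. Finally, $|Z[u^\alpha](0,\cdot)|$ takes the value $1/8$ at some $s\in(t',t_*)$. The pair $(f,u_0^\alpha)$ has all the required properties.\qed

\end{document}
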